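\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\opH}{H}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Lower Bounds for the Cohomology of Elliptic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
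Given a rationally elliptic space $X$, let $d=d_\ell+d_{\ell+1}+\cdots$ be the expansion by word length of the differential of its minimal model. We prove that if $d_\ell$ has finite-dimensional cohomology, then $\dim\opH^\bullet(X,\Q)\geq 2\cat_0(X)$, unless $\opH^\bullet(X,\Q)$ is a truncated polynomial algebra on one generator. Lupton proved this inequality when $d=d_\ell$ and the rational Hurewicz map is nonzero in some odd degree. For $\ell\geq 3$ we also answer Lupton's question about the cases of equality. The proofs rest on a degeneration of dg modules that preserves the dimension of cohomology. The same method gives new cases of the Hilali conjecture.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Given a simply connected space $X$, write $h$ for the dimension of $\opH^\bullet(X,\Q)$, and write $p$ and $q$ for the dimensions of $\pi_\od(X)\otimes\Q$ and $\pi_\ev(X)\otimes\Q$. The space is called elliptic if all three numbers are finite. Its cohomology is computed by its minimal model $(\Lambda V,d)$. When $d$ is quadratic, this is the cochain complex of a finite-dimensional graded Lie algebra. In general $d=d_\ell+d_{\ell+1}+\cdots$, where $\ell\geq2$ and $d_i(V)\subseteq\Lambda^iV$.

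Lower bounds for $h$ are scarce. The best known problem of this kind is Hilali's conjecture \cite{HM}, which predicts a positive answer to the following question:
\begin{equation}\label{q1}
\text{Given an elliptic space $X$, is $h\geq p+q$?}
\end{equation}
The answer is positive for hyperelliptic spaces \cite{FFMM}, for two-stage spaces \cite{Am}, and in formal dimension at most twenty \cite{CM}. Ghorbal and Jessup \cite{GJ} showed that the rational Lusternik--Schnirelmann category satisfies $\cat_0(X)\geq p+(\ell-2)q$. Since $h>\cat_0(X)$, this takes care of the case $\ell\geq3$; see also Rami \cite{Ra}.

A second problem starts from Dixmier's theorem \cite{Di} that the Betti numbers of an $n$-dimensional nilpotent Lie algebra satisfy $b_i\geq2$ for $0<i<n$. It asks how far the resulting factor of two persists:
\begin{equation}\label{q2}
\text{For which elliptic spaces is $h\geq2\cat_0(X)$, and when does equality hold?}
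\end{equation}
Lupton \cite[Corollary 2.6]{Lu} proved this inequality under two hypotheses: that $d=d_\ell$, and that the rational Hurewicz map is nonzero in some odd degree. He gave examples of equality and asked whether there are others \cite[\S3]{Lu}. Lechuga and Murillo \cite{LM} proved that
\begin{equation}\label{eq:LM}
\cat_0(X)=p+(\ell-2)q
\end{equation}
whenever $(\Lambda V,d_\ell)$ has finite-dimensional cohomology. The spectral sequence from $\opH^\bullet(\Lambda V,d_\ell)$ to $\opH^\bullet(\Lambda V,d)$ does not carry Lupton's inequality over to this larger class, because its differentials can cancel classes.

In this paper we settle the inequality in \eqref{q2} for the whole class of Lechuga and Murillo, with no condition on the Hurewicz map. It fails only when the cohomology is $\Q[y]/(y^\ell)$ with $\ell\geq3$ (see Theorem \ref{thm:main}). For $\ell\geq3$ we also find all cases of equality (see Theorem \ref{thm:equality}). Without a hypothesis on $d_\ell$, the ratio $h/\cat_0(X)$ can be arbitrarily close to $1$ even when the cohomology has two generators (see Example \ref{ex:fail}).

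We do not settle \eqref{q1} in general. We prove it for new classes of spaces, in which the quadratic part of $d$ may be nonzero and may have infinite-dimensional cohomology (see Theorem \ref{thm:quadratic} and Corollary \ref{cor:Hilali}).

Our method is to degenerate $\Lambda V$ as a module over itself. A module, unlike the algebra, can always be degenerated without enlarging its cohomology. Among these degenerations we choose one in which the unit remains attached to the fundamental class. The choice is made by changing lattices, in the manner of Ribet's lemma \cite[Proposition 2.1]{Ri}. The count in Section \ref{sec:quadratic} is a noncommutative form of the argument behind the linear bound in the toral rank problem; see \cite{AP,ABI}.

\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes notation, describes dg modules by twisted complexes, and states the degeneration result (Proposition \ref{prop:degeneration}). Section \ref{sec:quadratic} treats differentials with a quadratic part and contains the applications to \eqref{q1}. In Section \ref{sec:higher} we prove the inequality in \eqref{q2}, and in Section \ref{sec:equality} we study equality. The degeneration is constructed in Appendix \ref{appendix}.


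\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

All vector spaces are over $\Q$ unless stated otherwise. Our reference for rational homotopy theory is \cite{FHT}. Throughout, $(\Lambda V,d)$ is the minimal model of an elliptic space $X$, with $0\neq V=V^{\geq2}$. Thus $p=\dim V^\od$ and $q=\dim V^\ev$. Let $L$ be the homotopy Lie algebra. It is dual to $V$ with degrees shifted by one, and its bracket is dual to $d_2$. In particular $L_\od$ is dual to $V^\ev$.

For $x\in V^\od$, let $P_x$ be the component of $dx$ in $\Lambda V^\ev$, regarded as a polynomial function on $L_\od$. We use the following results of Halperin \cite{Ha}; see also \cite[\S32]{FHT}.
\begin{itemize}
\item[(H1)] A finitely generated minimal algebra is elliptic, that is, has finite-dimensional cohomology, if and only if the $P_x$ have no common zero in $L_\od\otimes\C$ other than $0$. In that case $p\geq q$.
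\item[(H2)] The cohomology of an elliptic minimal algebra satisfies Poincar\'e duality. Its top degree $N$ depends only on the graded vector space $V$.
\end{itemize}

\subsection{Lengths}

A \emph{length system} consists of an integer $c\geq1$ and a second grading of $V$ by positive integers, called length and extended to $\Lambda V$, such that $d$ raises length by at least $c$. The basic example is word length, with $c=\ell-1$. Write $d=\sum_{j\geq0}d^{(j)}$, where $d^{(j)}$ raises length by $c+j$. Then $B=(\Lambda V,d^{(0)})$ is a minimal algebra, not necessarily elliptic. Put
\begin{equation}\label{eq:e}
e=\sum_{v\ \od}\len(v)+\sum_{v\ \ev}\bigl(c-\len(v)\bigr),
\end{equation}
where $v$ runs over a bihomogeneous basis of $V$. For word length, $e=p+(ℓ-2)q$, and the next lemma is then the estimate of \cite{GJ}. We follow the induction used in \cite{Lu}.

\begin{lemma}\label{lem:fundamental}
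The fundamental class of $(\Lambda V,d)$ has a representative $\omega$ all of whose terms have length at least $e$.
\end{lemma}

\begin{proof}
Let $v$ be a bihomogeneous generator of least degree, so that $dv=0$. The quotient $\Lambda V/(v)$ is elliptic by (H1), and it inherits a length system. By induction, choose a representative $\bar\omega$ of its fundamental class with the stated property. Regard $\bar\omega$ as an element of $\Lambda V$. If $v$ is odd, the Wang sequence shows that $\omega=v\bar\omega$ represents the fundamental class. If $v$ is even, write $d\bar\omega=v\omega$. The Gysin sequence then shows that $\omega$ represents the fundamental class. The length has increased by at least $\len(v)$ in the first case and by at least $c-\len(v)$ in the second.
\end{proof}

Define the \emph{weight} of a bihomogeneous element by $\wt=\len-c\deg$. The differential of $B$ preserves weight. Let $D(B)$ be the derived category of weight-graded dg $B$-modules. On such a module, and on $\Ext$ groups in $D(B)$, we define length by the same formula.

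\subsection{Twisted complexes}\label{ss:twisted}

Set $U=\Ext_B(\Q,\Q)$. By the theorems of Eilenberg--Moore and Milnor--Moore, $U$ is the enveloping algebra of the homotopy Lie algebra $L_B$ of $B$ (cf.\ \cite[\S21]{FHT}). This identification is natural, so it respects weights. The element $v^*\in L_B$ dual to a basis element $v$ is, up to sign, the extension class of the two-dimensional module on which $V$ acts through the functional $v^*$. It has degree $1-\deg(v)$ and weight $-\wt(v)$. Hence
\begin{equation}\label{eq:duallength}
\len(v^*)=c-\len(v).
\end{equation}
In particular $U=\Q\oplus U^{<0}$. By homotopy transfer, $U$ carries a strictly unital, weight-preserving $A_\infty$-structure $(m_r)_{r\geq2}$, in which $m_2$ is the product.

By a \emph{twisted complex} we mean a finite-dimensional bigraded vector space $K$ with a map $\delta\colon K\to K\otimes U^{<0}$ of degree $1$ and weight $0$ satisfying the Maurer--Cartan equation. To write this equation, choose a bihomogeneous basis of $K$. Draw an arrow $a\to a'$ whenever the coefficient $\alpha\in U$ of $a'$ in $\delta(a)$ is nonzero, and call $\alpha$ the \emph{entry} of the arrow. Then
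\begin{equation}\label{eq:arrow}
\deg(a')>\deg(a)\qquad\text{and}\qquad \len(a')-\len(a)=c-\len(\alpha).
\end{equation}
The Maurer--Cartan equation says that, for any two basis vectors $a$ and $a'$,
\begin{equation}\label{eq:MC}
\sum\pm\, m_r(\alpha_r,\dots,\alpha_1)=0.
\end{equation}
The sum is over all paths from $a$ to $a'$ with $r\geq2$ arrows, and $\alpha_1,\dots,\alpha_r$ are the entries along the path. A bigraded subspace $K'$ is \emph{stable} if $\delta(K')\subseteq K'\otimes U$.

We will use three facts about twisted complexes.
\begin{itemize}
\item A twisted complex $K$ determines an object $|K|$ of $D(B)$ with cohomology $K$.
\item A stable subspace $K'$ gives an exact triangle $|K'|\to|K|\to|K/K'|$, which induces the evident short exact sequence in cohomology.
\item Every object $M$ of $D(B)$ with finite-dimensional cohomology is isomorphic to some $|K|$.
\end{itemize}
These follow from the standard equivalence between iterated extensions of shifts of $\Q$ and one-sided twisted complexes over $U$, in which scalar entries are also allowed (\cite[\S7]{Ke}, \cite[Chapter 7]{LH}). Indeed, $U^{<0}$ acts trivially on the $A_\infty$-module $\Q$ for degree reasons, so the cohomology of such a complex is computed by the scalar part of $\delta$. Truncation by degree exhibits $M$ as an iterated extension of exactly $\dim\opH^\bullet(M)$ one-dimensional modules. The scalar part of the corresponding $\delta$ must therefore vanish.

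\subsection{The degeneration}

The following result is proved in Appendix \ref{appendix}.

\begin{proposition}\label{prop:degeneration}
Fix a length system on $(\Lambda V,d)$. There is a twisted complex $K$ of dimension $h$, concentrated in degrees $0,\dots,N$, with $K^0=\Q b$ and $K^N=\Q z$, such that:
\begin{itemize}
\item[(a)] $\len(b)=0$, and $E:=\len(z)\geq e$.
\item[(b)] Every stable subspace that contains $b$ also contains $z$.
\item[(c)] If $E=e$, then $\opH^N(B)\cdot b\neq0$ in the cohomology of $|K|$.
\end{itemize}
If $d=d^{(0)}$, one can take $|K|=B$.
\end{proposition}


\section{Differentials with a quadratic part}\label{sec:quadratic}

\subsection{}

Set $J=\{u\in L_\od:[u,L_\od]=0\}$ and $\nu=\dim J$. By the Jacobi identity, $J$ is a graded ideal of $L$. This section is devoted to the following theorem.

\begin{theorem}\label{thm:quadratic}
Suppose that every $u\in L_\od\otimes\C$ with $[u,u]=0$ lies in $J\otimes\C$.
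\begin{itemize}
\item[(a)] One has $h\geq(3p+\nu)/2$.
\item[(b)] If the cubic part of every $P_x$ vanishes on $J$, then $h\geq2p+\nu$.
\end{itemize}
\end{theorem}

Since $p\geq q$, the theorem has the following consequence.

\begin{corollary}\label{cor:Hilali}
Under the hypothesis of Theorem \ref{thm:quadratic}, the inequality $h\geq p+q$ holds if $p\geq2q-\nu$. It holds for all $p$ and $q$ if the cubic part of every $P_x$ vanishes on $J$. \qed
\end{corollary}

The next lemma is known from work of B\o gvad \cite{Bo} and of Aubry and Lemaire \cite{AL}. We include a short proof.

\begin{lemma}\label{lem:domain}
Let $L'$ be a finite-dimensional positively graded Lie algebra whose cochain algebra has finite-dimensional cohomology. Then a product of nonzero homogeneous elements of $U'=U(L')$ is nonzero.
\end{lemma}

\begin{proof}
The connected graded algebra $U'$ has finite global dimension, because $\Ext_{U'}(\Q,\Q)$ is finite-dimensional. It is free of some finite rank $\rho$ over the noetherian domain $R=U(L'_\ev)$. Let $\alpha\neq0$ be homogeneous. The left ideal $U'\alpha$ has a finite resolution by finitely generated free $U'$-modules, so its rank over $R$ is a multiple of $\rho$. This rank is positive, since $U'$ is torsion-free over $R$. Hence the kernel of $U'\to U'\alpha$ has rank zero. Being torsion-free, it is zero.
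\end{proof}

\subsection{}

We now choose a length system adapted to $J$ and count basis vectors along a path.

\begin{proof}[Proof of Theorem \ref{thm:quadratic}]
Write $V^\ev=Y\oplus Z$, where $Y$ is the annihilator of $J$. Take $c=3$ in case (a) and $c=2$ in case (b). Give $V^\od\oplus Y$ length $c$, and give $Z$ length $c-1$.

We check that this is a length system. Let $v\in V^\od\oplus Y$. Since $J$ is an ideal, $d_2v$ involves no variable from $Z$, so it has length $2c$. A monomial with three or more factors has length at least $2c$, unless $c=2$ and the monomial lies in $\Lambda^3Z$. Such a monomial does not occur in $dv$ in case (b). This is the hypothesis if $v$ is odd, and it follows from parity if $v$ is even. Now let $v\in Z$. Each monomial of $dv$ has an odd factor and at least one more factor, so its length is at least $2c-1$. Thus $d$ raises length by at least $c$. By \eqref{eq:e}, $e=cp+\nu$.

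By \eqref{eq:duallength}, $L_B=L'\ltimes J$, where $L'\cong L/J$ has length $0$ and $J$ has length $1$. The cochain algebra of $L'$ is $(\Lambda(V^\od\oplus Y),d_2)$. It is elliptic by (H1) and the hypothesis of the theorem. The length-zero part of $U$ is $U(L')$, and $U$ is free over $U(L')$ on both sides. By Lemma \ref{lem:domain}, a nonzero homogeneous element of length zero is therefore not a zero divisor in $U$.

Let $K$ be as in Proposition \ref{prop:degeneration}, and choose a bihomogeneous basis containing $b$ and $z$. The basis vectors that can be reached from $b$ span a stable subspace, so there is a path from $b$ to $z$. Choose one with as many arrows as possible:
\[
b=a_0\to a_1\to\cdots\to a_r=z.
\]
Let $s$ be the number of its entries that have length zero. By \eqref{eq:arrow},
\begin{equation}\label{eq:span}
cp+\nu\leq E\leq cs+(c-1)(r-s)=(c-1)r+s.
\end{equation}

Suppose that $0<i<r$ and that the entry of $a_{i-1}\to a_i$ has length zero. The path $a_{i-1}\to a_i\to a_{i+1}$ then contributes a nonzero term to \eqref{eq:MC}. So there is another path from $a_{i-1}$ to $a_{i+1}$ with at least two arrows. By the maximality of $r$, it has the form $a_{i-1}\to a_i'\to a_{i+1}$ with $a_i'\neq a_i$. Again by maximality, the longest path from $b$ to $a_i$, or to $a_i'$, has exactly $i$ arrows. Hence all the vectors $a_i$ and $a_i'$ are distinct. There are at least $s-1$ vectors $a_i'$, so
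\[
h=\dim K\geq(r+1)+(s-1)=r+s.
\]
If $c=2$, then \eqref{eq:span} gives $h\geq2p+\nu$. If $c=3$, it gives $2h\geq2r+s\geq3p+\nu$.
\end{proof}


\section{Differentials with an elliptic leading part}\label{sec:higher}

\subsection{}

Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that $d=d_\ell+d_{\ell+1}+\cdots$ with $\ell\geq2$, and that $(\Lambda V,d_\ell)$ is elliptic. Then
\[
h\geq2\bigl(p+(\ell-2)q\bigr)=2\cat_0(X),
\]
unless $\ell\geq3$ and $\opH^\bullet(X,\Q)\cong\Q[y]/(y^\ell)$.
\end{theorem}

The equality in the statement is \eqref{eq:LM}. If $\ell=2$, then by (H1) no nonzero $u\in L_\od\otimes\C$ satisfies $[u,u]=0$. In particular $J=0$, and Theorem \ref{thm:quadratic}(b) gives the result.

For the rest of the section assume that $\ell\geq3$. We use word length, so $c=\ell-1$ and $B=(\Lambda V,d_\ell)$. The Lie algebra $L_B$ is abelian, and $U$ is the free graded-commutative algebra on $L_B$. By \eqref{eq:duallength}, an element of polynomial degree $r$ has length $r(\ell-2)$. So every entry of a twisted complex has a polynomial degree $r\geq1$, and \eqref{eq:arrow} becomes
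\begin{equation}\label{eq:gain}
\len(a')-\len(a)=1-(r-1)(\ell-2).
\end{equation}
Thus an arrow raises length by at most one, with equality exactly when its entry lies in $L_B$.

\subsection{Towers}

Let $u\in L_B$ be nonzero and homogeneous. A \emph{$u$-tower} is a twisted complex with a basis $a_0,\dots,a_j$ whose arrows are exactly $a_0\to a_1\to\cdots\to a_j$, all entries being multiples of $u$. The next lemma shows that a tower of dimension $\ell$ cannot be extended at either end. The surjectivity in its proof is the dg form of Levin's notion of a large homomorphism \cite{Le}.

\begin{lemma}\label{lem:tower}
Let $u$ be odd, and let $K$ be a twisted complex with bihomogeneous basis $a_0,\dots,a_{\ell-1},a$.
\begin{itemize}
\item[(a)] If $\Q a$ is stable and $a_0,\dots,a_{\ell-1}$ form a $u$-tower in $K/\Q a$, then there is no arrow $a_{\ell-1}\to a$.
\item[(b)] If $a_0,\dots,a_{\ell-1}$ span a stable $u$-tower, then there is no arrow $a\to a_0$.
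\end{itemize}
\end{lemma}

\begin{proof}
Regard $u$ as a functional on $V^\ev$, supported in some even degree $m$. Let $C=\Lambda(y,x)$, where $\deg(y)=m$ and $dx=y^\ell$. Define an algebra map $\psi\colon B\to C$ by
\[
\psi(v)=u(v)\,y\quad(v\in V^\ev),\qquad \psi(v)=P_{v,\ell}(u)\,x\quad(v\in V^\od),
\]
where $P_{v,\ell}$ is the component of $d_\ell v$ in $\Lambda V^\ev$. For odd $v$ we have $\psi(d_\ell v)=d\psi(v)$, because $x^2=0$. For even $v$, the element $\psi(d_\ell v)$ is a multiple of $xy^{\ell-1}$. It is a cocycle, by induction on the degree of $v$, so it is zero. Hence $\psi$ is a map of dg algebras. By (H1) applied to $B$, some $P_{v,\ell}(u)$ is nonzero, so $\psi$ is surjective.

The $B$-module $C$ is quasi-isomorphic to $T=\Q[y]/(y^\ell)$. By \eqref{eq:arrow} and \eqref{eq:gain}, the twisted complex of $T$ can only have arrows $y^i\to y^{i+1}$, and their entries are $\pm u$. After rescaling its basis, every $u$-tower of dimension $\ell$ therefore represents a shift of $T$.

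We claim that the augmentation $T\to\Q$ induces a surjection $\Ext_B(\Q,\Q)\to\Ext_B(T,\Q)$. Since $\psi$ is surjective, it models a map $X_C\to X_B$ of simply connected rational spaces that is injective on homotopy groups. Let $F$ be its homotopy fibre. The connecting map $\Omega X_B\to F$ is surjective on homotopy groups, and $\Omega X_B$ is a product of rational Eilenberg--Mac\,Lane spaces. A suitable subproduct maps to $F$ by a weak equivalence, so the connecting map has a homotopy section. Thus
\[
\Tor^B(T,\Q)=\opH^\bullet(F,\Q)\longrightarrow\opH^\bullet(\Omega X_B,\Q)=\Tor^B(\Q,\Q)
\]
is injective. Dualizing proves the claim.

It follows that every morphism in $D(B)$ from $T$ to a shift of $\Q$ factors through the augmentation. Such a morphism vanishes on the submodule $\Q y^{\ell-1}$. In (a), the coefficient of $a$ in $\delta(a_{\ell-1})$ is, up to sign, the restriction to this submodule of the connecting morphism of the triangle $|\Q a|\to|K|\to|K/\Q a|$. So it is zero.

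The module $T$ is self-dual up to a shift. Applying $\Hom_\Q(-,\Q)$, we see that every morphism from a shift of $\Q$ to $T$ has zero composite with the augmentation. This gives (b).
\end{proof}

\subsection{Counting by length}

For a twisted complex $K$, write $K_n$ for its component of length $n$.

\begin{proposition}\label{prop:neck}
Let $K$ and $E$ be as in Proposition \ref{prop:degeneration}. Then either $\dim K_n\geq2$ for all $0<n<E$, or else $q\geq1$ and $E\leq\ell-1$.
\end{proposition}

\begin{proof}
First replace $K$ by the smallest stable subspace containing $b$. Then divide by the sum of all stable subspaces that vanish in degree $N$. By Proposition \ref{prop:degeneration}(b), both $b$ and $z$ survive, and it suffices to treat this subquotient. Now no proper stable subspace contains $b$, and every nonzero stable subspace contains $z$. Consequently:
\begin{itemize}
\item[(T1)] If $\varphi\neq0$ is a bihomogeneous functional on $K$ with $\varphi(b)=0$, then $(\varphi\otimes1)\delta\neq0$.
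\item[(T2)] If $a\neq0$ is a bihomogeneous vector of degree less than $N$, then $\delta(a)\neq0$.
\end{itemize}
Fix a bihomogeneous basis containing $b$ and $z$. Every basis vector other than $b$ is the target of an arrow, and every basis vector other than $z$ is the source of one.

Let $0<n<E$. Consider a basis vector of least degree among those of length at least $n$. It receives an arrow from a vector of smaller degree, hence of length less than $n$. By \eqref{eq:gain}, its own length is exactly $n$. In particular $K_n\neq0$. In the same way, a basis vector of greatest degree among those of length at most $n$ has length exactly $n$.

Suppose now that $K_n=\Q w$. By the previous paragraph, the basis vectors of length less than $n$ have degree less than $\deg(w)$. Those of length greater than $n$ have degree greater than $\deg(w)$. Let $a_0$ be a basis vector of greatest degree among those of length less than $n$. Every arrow leaving $a_0$ ends in length at least $n$. Hence $\len(a_0)=n-1$, and the only such arrow is $a_0\to w$, with some entry $u\in L_B$.

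List the basis vectors of length at least $n$ in order of nondecreasing degree as $a_1=w,a_2,\dots,a_k=z$. Here $k\geq2$, since $n<E$. The span $K'$ of $a_0,\dots,a_k$ is stable, and so is the span of $a_j,\dots,a_k$ for each $j$. We claim that $K'$ is a $u$-tower, that $u$ is odd, and that $k\leq\ell-1$.

We argue by induction. Let $2\leq j\leq\min(k,\ell)$, and suppose that $a_0,\dots,a_{j-1}$ form a $u$-tower modulo the later vectors. If $j>2$, suppose also that $u$ is odd. Then $\len(a_i)=n-1+i$ for $i<j$. Since $\len(a_j)>n$, every arrow of $K$ that ends at $a_j$ starts at some $a_i$ with $1\leq i<j$. If its entry has polynomial degree $r$, then \eqref{eq:gain} gives
\[
i=\len(a_j)-n+(r-1)(\ell-2).
\]
We also have $i\leq\ell-2$. This is clear if $j<\ell$, and it follows from Lemma \ref{lem:tower}(a) if $j=\ell$. Therefore $r=1$ and $i=\len(a_j)-n$. So exactly one arrow ends at $a_j$, and its entry $\alpha$ lies in $L_B$.

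The only path from $a_{i-1}$ to $a_j$ is $a_{i-1}\to a_i\to a_j$, so \eqref{eq:MC} gives $\alpha u=0$. In a free graded-commutative algebra this forces $u$ to be odd and $\alpha$ to be a multiple of $u$. Suppose that $i<j-1$. Then $a_{i+1}$ and $a_j$ have the same degree and the same length. Each receives a single arrow in $K$, both arrows start at $a_i$, and their entries are proportional. A linear combination of the two dual basis functionals then contradicts (T1). Hence $i=j-1$, and in particular $j\leq\ell-1$. This completes the induction and proves the claim.

Since $u$ is odd, $q\geq1$. The claim also shows that $\dim K_m=1$ for $n\leq m\leq E$, and that
\begin{equation}\label{eq:short}
E=n-1+k\leq n+\ell-2.
\end{equation}

The argument is symmetric under reversing the arrows and the orders of degree and length. This interchanges $b$ with $z$, (T1) with (T2), and the two parts of Lemma \ref{lem:tower}. So we also have $\dim K_m=1$ for $0\leq m\leq n$. In particular $\dim K_1=1$. We may therefore apply \eqref{eq:short} with $n=1$, and we obtain $E\leq\ell-1$.
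\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to treat $\ell\geq3$. In the first case of Proposition \ref{prop:neck},
\[
h=\dim K\geq2+2(E-1)=2E\geq2e.
\]
In the second case $p+(\ell-2)q=e\leq\ell-1$, with $p\geq q\geq1$. So $p=q=1$. By (H1) and degree considerations, the model is then $\Lambda(y,x)$ with $dy=0$ and $dx=y^\ell$, after rescaling $x$. Its cohomology is $\Q[y]/(y^\ell)$.
\end{proof}

\begin{remark}
If $d=d_\ell$, we can take $K=\opH^\bullet(\Lambda V,d)$. Outside the exceptional case, the proofs then give two independent classes in each word length strictly between $0$ and $\cat_0(X)$. For $\ell=2$ these are the vectors $a_i$ and $a_i'$ of Section \ref{sec:quadratic}, and for $\ell\geq3$ they come from Proposition \ref{prop:neck}. This is the refinement conjectured in \cite[\S3]{Lu}.
\end{remark}


\section{Sharpness}\label{sec:equality}

\subsection{}

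Lupton \cite[\S3]{Lu} observed that his inequality is an equality for $\C P^{\ell-1}\times S^{2r+1}$. For $\ell\geq3$ there are essentially no other examples, even when $d$ is not homogeneous.

\begin{theorem}\label{thm:equality}
Under the hypotheses of Theorem \ref{thm:main}, suppose that $\ell\geq3$. Then $h=2\cat_0(X)$ if and only if $X$ has the rational homotopy type of one of the following:
\begin{itemize}
\item[(a)] an odd-dimensional sphere, or a product of two odd-dimensional spheres;
\item[(b)] the product of an odd-dimensional sphere and a space with cohomology $\Q[y]/(y^\ell)$.
\end{itemize}
\end{theorem}

\begin{proof}
The listed spaces satisfy $h=2e$. Conversely, suppose that $h=2e$. The exceptional case of Theorem \ref{thm:main} has $h=\ell<2e$, so we are in the first case of Proposition \ref{prop:neck}. Then $E=e$, and the components of $K$ of lengths $0,\dots,e$ have dimensions $1,2,\dots,2,1$.

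By Proposition \ref{prop:degeneration}(c), the map $\opH^\bullet(B)\to K$ given by acting on $b$ is nonzero in degree $N$. Its kernel is an ideal, so it is injective by (H2). The spectral sequence of the word length filtration gives $\dim\opH^\bullet(B)\geq h$. Hence the map is an isomorphism of bigraded spaces.

If $e=1$, then $p=1$ and $q=0$, and $X$ is rationally an odd sphere. Let $e\geq2$. Since $\ell\geq3$, the algebra $B$ has no coboundaries of word length $1$ or $2$. Therefore $V_0=\ker(d_\ell|_V)$ has dimension $2$, and the $d_\ell$-cocycles in $\Lambda^2V$ form a space of dimension at most $2$. In particular $V_0$ is not purely even. Order the generators by listing $V_0$ first and the remaining ones by degree. If $V_0$ is purely odd, then $\Lambda^\ell V_0=0$, so there can be no further generator. This is case (a).

Otherwise $V_0$ is spanned by an even element $y$ and an odd element $x$. No $v\in V$ satisfies $d_\ell v=xy^{\ell-1}$, since $y^2$, $xy$ and $xv$ would then be three independent cocycles. By (H1) there is a third generator $x'$, and we may therefore assume that $d_\ell x'=y^\ell$. The cocycles of word length $\ell$ in $\Lambda(y,x,x')$ are spanned by $y^\ell$ and $xy^{\ell-1}$. After subtracting a multiple of $x'$, a fourth generator would either lie in $V_0$ or be of the excluded form. So $V$ is spanned by $y$, $x$ and $x'$.

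For degree reasons $dy=0$, $dx'=y^\ell$, and $dx$ is either zero or of the form $\gamma y^m$ with $\gamma\in\Q$ and $m>\ell$. In the latter case, replace $x$ by $x-\gamma y^{m-\ell}x'$. This gives case (b).
\end{proof}

\subsection{}

We end with two examples concerning the hypotheses.

\begin{example}
For $\ell=2$ there are more cases of equality. Let $L$ be the nilradical of a Borel subalgebra of type $A_2$, $B_2$ or $G_2$, with the simple root vectors placed in positive even degrees. By Kostant's theorem \cite{Ko}, the cohomology of its cochain algebra has dimension equal to the order of the Weyl group. This order is $2\dim L$, so $h=2p=2\cat_0(X)$.
\end{example}

\begin{example}\label{ex:fail}
The hypothesis on $d_\ell$ cannot be removed from Theorem \ref{thm:main}. For $m\geq3$, let $X$ be the elliptic space with cohomology
\[
\Q[y_1,y_2]/(y_1y_2,\ y_1^m-y_2^2),\qquad \deg(y_1)=4,\quad\deg(y_2)=2m.
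\]
Then $h=m+2$, while $\cat_0(X)\geq m$ because $y_1^m\neq0$. The element of $L_\od$ dual to $y_1$ has square zero but does not lie in $J$. Elements of this kind are what the argument of Section \ref{sec:quadratic} does not control.
\end{example}


\appendix

\section{Degenerations}\label{appendix}

\subsection{Existence of lattices}

Fix a length system. Let $t$ be a variable of degree $0$ and length $-1$. Put $A=\Lambda V\otimes\Q[t]$, with the weight-preserving differential $D=\sum_jt^jd^{(j)}$. Then $A/tA=B$. The map $a\mapsto t^{\wt(a)}a$ identifies $(\Lambda V,d)$ with the weight-zero part of $\widetilde A=A[t^{-1}]$. Hence
\[
\opH^\bullet(\widetilde A)\cong\opH^\bullet(\Lambda V,d)\otimes\Q[t,t^{-1}].
\]
A \emph{lattice} is a weight-graded dg $A$-module $M$ such that $\opH^\bullet(M)$ is finitely generated and free over $\Q[t]$, and such that $M[t^{-1}]\cong\widetilde A$ in the derived category of $A$. If $d=d^{(0)}$, then $A$ is a lattice. In general $\opH^\bullet(A)$ has $t$-torsion.

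\begin{lemma}\label{lem:lattice}
There exists a lattice.
\end{lemma}

\begin{proof}
Call a weight-graded $\Q[t]$-submodule of $\widetilde A^i$ \emph{full} if it is finitely generated and spans $\widetilde A^i$ over $\Q[t,t^{-1}]$. We construct full submodules $P^i\subseteq M^i$ of $\widetilde A^i$ that contain the same cocycles and satisfy
\begin{equation}\label{eq:induction}
A^{i-j}M^j\subseteq P^i\quad(j<i),\qquad DM^{i-1}=P^i\cap D\widetilde A^{i-1}.
\end{equation}
Start with $P^0=\Q[t]$. Given $P^i$ and the $M^j$ for $j<i$, put
\[
P^{i+1}=A^{i+1}+DP^i+\sum_{j<i}A^{i+1-j}M^j.
\]
Let $Z$ be the module of cocycles in $P^i$. Since $P^i/Z$ is torsion-free, $Z$ has a graded complement $C$ in $P^i$. Put
\[
M^i=Z\oplus\{a\in C[t^{-1}]:Da\in P^{i+1}\}.
\]
The map $D\colon C[t^{-1}]\to D\widetilde A^i$ is bijective. So $M^i$ is full, contains $P^i$, has the same cocycles as $P^i$, and satisfies $DM^i=P^{i+1}\cap D\widetilde A^i$. Also $A^1M^i=0$, because $V^1=0$. Thus \eqref{eq:induction} holds for $i+1$.

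By \eqref{eq:induction}, $M=\bigoplus_iM^i$ is a dg $A$-submodule of $\widetilde A$, and $\opH^\bullet(M)\to\opH^\bullet(\widetilde A)$ is injective. So $\opH^\bullet(M)$ is torsion-free, vanishes above degree $N$, and is finitely generated in each degree. Hence $M$ is a lattice.
\end{proof}

\subsection{A lattice of minimal span}

Let $M$ be a lattice. The $\Q[t]$-modules $\opH^0(M)$ and $\opH^N(M)$ are free of rank one. Choose bihomogeneous generators $b_M$ and $z_M$, and call $\sigma(M)=\len(z_M)-\len(b_M)$ the \emph{span} of $M$.

\begin{proof}[Proof of Proposition \ref{prop:degeneration}]
Let $\omega=\sum_{j\geq0}\omega_{e+j}$ be the cocycle of Lemma \ref{lem:fundamental}, decomposed by length. Then $\widetilde\omega=\sum_jt^j\omega_{e+j}$ is a cocycle of length $e$ in $A$, and its class in $\opH^N(\widetilde A)$ is nonzero. For any lattice $M$, we therefore have
\begin{equation}\label{eq:action}
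[\widetilde\omega]\,b_M=\gamma\, t^{s}z_M\qquad\text{for some }\gamma\in\Q^\times\text{ and }s\geq0.
\end{equation}
Comparing lengths gives $\sigma(M)=e+s\geq e$. By Lemma \ref{lem:lattice}, we can thus choose a lattice $M$ whose span $E$ is minimal. After a shift of weights, $\len(b_M)=0$. If $d=d^{(0)}$, we can take $M=A$. Indeed, the construction in Lemma \ref{lem:fundamental} then gives $\omega=\omega_e$, so $\sigma(A)=e$.

Put $\overline M=M\otimes^{\mathbf L}_AB$. Since $\opH^\bullet(M)$ is free over $\Q[t]$, we have $\opH^\bullet(\overline M)=\opH^\bullet(M)/t\opH^\bullet(M)$. This space has the same dimension as $\opH^\bullet(\Lambda V,d)$ in each degree. Write $\overline M\cong|K|$ as in Section \ref{ss:twisted}, and let $b$ and $z$ be the images of $b_M$ and $z_M$. Then (a) holds. If $E=e$, then $s=0$ in \eqref{eq:action}. Reducing modulo $t$ gives $[\omega_e]\,b=\gamma z$, which proves (c).

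To prove (b), suppose that a stable subspace $K'$ contains $b$ but not $z$. Let $M'$ be the homotopy fibre of the composite
\[
M\longrightarrow\overline M\longrightarrow|K/K'|
\]
in the derived category of $A$. This composite is surjective in cohomology, so $\opH^\bullet(M')$ is the preimage of $K'$ in $\opH^\bullet(M)$. In particular it is finitely generated and free over $\Q[t]$. Since $t$ acts as zero on $|K/K'|$, we also have $M'[t^{-1}]\cong M[t^{-1}]$. So $M'$ is a lattice. Its cohomology in degrees $0$ and $N$ is generated by $b_M$ and $tz_M$, respectively. Therefore $\sigma(M')=E-1$, contrary to the choice of $M$.
\end{proof}


\end{document}
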